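\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} A short proof of the lower bound for $K_{s,t}$-saturated bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CONJ}[THM]{Conjecture}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\subs}{\subseteq}

\begin{document}
\maketitle

\begin{abstract}
A $K_{s,t}$-free bipartite graph is $K_{s,t}$-saturated if every new edge between its two classes completes a copy of $K_{s,t}$, in either orientation. Gan, Kor\'andi and Sudakov proved that such a graph with $n$ vertices in each class has at least $(s+t-2)n-(s+t-2)^2$ edges, which settles a conjecture of Moshkovitz and Shapira up to an additive constant. In this note we give a one-page proof of their theorem. We run two bootstrap percolation processes from the same small set and show that one of them covers almost all of a vertex class. The bound then follows by counting edges in the order in which the vertices were reached.
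\end{abstract}

\section{Introduction} \label{sec:introduction}

A graph is called $H$-saturated if it is $H$-free and loses this property whenever an edge is added to it. The question of how few edges such a graph can have goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who studied it for cliques. The latter authors also proposed a bipartite version, in which the graph has two classes of $n$ vertices and only edges between the classes may be added. We write $sat(K_{n,n},H)$ for the smallest number of edges in this setting.

For $H=K_{s,t}$ there are two variants of the problem. In the ordered one, a copy of $K_{s,t}$ counts only if its $s$-vertex side lies in the first class. Here Wessel \cite{W66} and Bollob\'as \cite{B67} showed that the minimum is $(s+t-2)n-(s-1)(t-1)$. In the unordered variant, which is our subject, different missing edges may complete copies with different orientations. Moshkovitz and Shapira \cite{MS15} predicted that this freedom saves only a bounded number of edges, and they gave a construction attaining the following value.

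\begin{CONJ} \label{conj:main}
For fixed $1\le s\le t$ and large $n$, we have $sat(K_{n,n},K_{s,t})=(s+t-2)n-\floor{(s+t-2)^2/4}$.
\end{CONJ}

Gan, Kor\'andi and Sudakov \cite{GKS15} established this apart from the constant term. The purpose of this note is to give a simpler proof of their result.

\begin{THM}[\cite{GKS15}] \label{thm:main}
For all integers $1\le s\le t\le n$,
\[ sat(K_{n,n},K_{s,t}) \ge (s+t-2)n-(s+t-2)^2. \]
\end{THM}

The proof in \cite{GKS15} builds a core from the neighborhoods of two vertices of small degree, and enlarges it by repeatedly adding vertices with $t-1$ neighbors inside. It then divides each class into five parts by successive degree conditions, and estimates seven disjoint families of edges between these parts. Graphs of small minimum degree need a separate count. Chakraborti, Chen and Hasabnis \cite{CCH21} later improved the constant term for large $n$, and proved Conjecture~\ref{conj:main} for $s=t-1$. Their argument first finds a better core and then uses a partition of the same kind.

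We keep the starting point of \cite{GKS15}, and the two ways in which Lemma~\ref{lem:main} tests a missing edge are adapted from two observations in the proof of their Lemma~2.2. Growing a set by a threshold rule is known as bootstrap percolation, and Day \cite{D17} also used it to count edges in saturated graphs. The new idea is to use \emph{different} thresholds in the two classes, $s-1$ in one and $t-1$ in the other, and to compare the two ways of assigning them. Each added vertex then brings all the edges that the theorem asks of it. As a result, no partition is needed, and a single one-line count handles every case.

The proof, which is self-contained, is given in Section~\ref{sec:main}. Section~\ref{sec:conclusion} contains a few remarks.

\section{The lower bound} \label{sec:main}

Put $a=s-1$ and $b=t-1$, so that $0\le a\le b$. Throughout, $G$ is a $K_{s,t}$-saturated bipartite graph whose classes $U$ and $U'$ have size $n\ge t$. We write $N(v)$ for the neighborhood of a vertex $v$ and $d(v)$ for its degree.

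Suppose $v\in U$ and $v'\in U'$ are not adjacent. Deleting $v$ and $v'$ from a copy of $K_{s,t}$ completed by the edge $vv'$ leaves two sets
\[ X\subs N(v') \quad\text{and}\quad X'\subs N(v), \]
one of size $a$ and the other of size $b$, with all edges between them present in $G$. We call $(X,X')$ a \emph{witness} for $vv'$. Every vertex either lies on a missing edge or has degree $n$, so all degrees in $G$ are at least $a$.

Given vertices $u_0\in U$ and $u_0'\in U'$, we grow two sets $P$ and $Q$, each starting from $S=N(u_0)\cup N(u_0')$. Vertices are added one at a time, for as long as possible, by the following rules:
\begin{itemize}
 \item a vertex of $U$ joins $P$ if it has at least $a$ neighbors in $P$, and a vertex of $U'$ if it has at least $b$;
 \item a vertex of $U$ joins $Q$ if it has at least $b$ neighbors in $Q$, and a vertex of $U'$ if it has at least $a$.
\end{itemize}
From now on $P$ and $Q$ denote the final sets. Note that switching the two classes of $G$ interchanges $P$ and $Q$. The following lemma says that one of the two processes covers nearly all of the class in which its threshold is $a$.

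\begin{LEMMA} \label{lem:main}
We have $U\subs P$ or $|U'-Q|<a$. Moreover, if $d(u_0)<b$, then $P$ contains every vertex of $G$.
\end{LEMMA}

\begin{proof}
Consider any $w'\in U'-P$. It is not adjacent to $u_0$, so there is a witness $(X,X')$ for $u_0w'$. Since $X'\subs N(u_0)\subs S$ and $|X'|\ge a$, we have $X\subs P$. But $w'$ has fewer than $b$ neighbors in $P$, so $|X|=a$ and $|X'|=b$. This in turn gives $X\subs Q$. Thus
\begin{equation} \label{eq:key}
\text{every vertex of $U'-P$ has at least $a$ neighbors in $P\cap Q$.}
\end{equation}
If $d(u_0)<b$, then $|X'|=b$ is impossible, so $U'\subs P$. As all degrees are at least $a$, we then have $U\subs P$ as well, which proves the second assertion.

By \eqref{eq:key} we have $U'\subs P\cup Q$, and by symmetry $U\subs P\cup Q$. We claim that every $v\in U-P$ is adjacent to every $v'\in U'-Q$. If not, take a witness $(X,X')$ for $vv'$. By symmetry we may assume that $|X|=b$ and $|X'|=a$. Since $v$ has fewer than $a$ neighbors in $P$, some $w'\in X'$ lies outside $P$. Since $v'$ has fewer than $a$ neighbors in $Q$, more than $b-a$ vertices of $X$ lie outside $Q$, and hence in $P-Q$. They are all adjacent to $w'$, which by \eqref{eq:key} has $a$ further neighbors in $P\cap Q$. So $w'$ has more than $b$ neighbors in $P$, contradicting $w'\notin P$.

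Finally, if there is a vertex $v\in U-P$, then $U'-Q\subs N(v)\cap P$, and this set has fewer than $a$ elements.
\end{proof}

It remains to choose $u_0$ and $u_0'$, and to count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=a+b=s+t-2$, and suppose that $G$ has fewer than $k(n-k)$ edges. Then each class contains more than $k$ vertices of degree less than $k$. Let $u_0$ be a vertex of minimum degree in $G$, say $u_0\in U$. As $d(u_0)<k$, we can pick a non-neighbor $u_0'\in U'$ of $u_0$ with $d(u_0')<k$. The set $S$ then has at most $k$ vertices in each class. It also contains a witness for $u_0u_0'$, so it spans at least $ab$ edges.

We may assume that $|U-P|\le a$ and that every vertex of $U'-P$ has degree at least $b$. Indeed, if $d(u_0)<b$, then both sets are empty by Lemma~\ref{lem:main}. Otherwise all degrees are at least $b$, and the lemma gives $|U-P|\le a$, after switching the classes if necessary.

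Now list the vertices of $S$, then the rest of $P$ in the order of joining, then $U-P$, and finally $U'-P$. Every vertex of $U'-S$ has at least $b$ earlier neighbors, and all but at most $a$ vertices of $U-S$ have at least $a$ earlier neighbors. Counting each edge at its later end, we get
\[ e(G)\ \ge\ ab+b(n-k)+a(n-k-a)\ =\ k(n-k)+a(b-a)\ \ge\ k(n-k), \]
a contradiction.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

Like the argument of \cite{GKS15}, the proof never uses that $G$ is $K_{s,t}$-free. It only needs every missing edge to complete a new copy of $K_{s,t}$.

One process alone would not be enough, as can be seen from a $K_{2,3}$-saturated graph of the type described in \cite[Section~4]{GKS15}. Take many disjoint $6$-cycles and one isolated vertex of $U'$, and add a vertex $h\in U$ adjacent to all of $U'$. For any non-adjacent $u_0$ and $u_0'$ we have $h\in S$, so $Q$ covers the whole graph. On the other hand, $P$ stays within $h$ and the components of $G-h$ containing $u_0$ and $u_0'$.

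We have not tried to optimize the constant term, and we do not recover the sharper constant obtained in \cite{CCH21} for large $n$. To the best of our knowledge, Conjecture~\ref{conj:main} remains open in general.

\end{document}
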